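\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\bu}{\mathbf U}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\brho}{{\boldsymbol\rho}}
\newcommand{\cR}{\mathcal R}
\newcommand{\ot}{\otimes}

\begin{document}
\title{A short proof of Chari's cyclicity criterion for tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
In this note we give a short proof of Chari's criterion \cite{C1}, \cite{C2} for a tensor product of irreducible finite--dimensional representations of a quantum affine algebra to be cyclic. The proof rests on two identities in the Drinfeld generators. It uses neither Weyl modules nor the $sl_2$ case of the criterion.

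The statement is as follows. Let $\bu_q$ be the quantum loop algebra over $\bc(q)$ of a complex simple Lie algebra $\fg$ of rank $n$. Let $V(\bpi)$ be the irreducible module attached to an $n$--tuple $\bpi$ of split polynomials with constant term one. Each element $w$ of the Weyl group gives a braid group operator $T_w$ on $n$--tuples of rational functions. If a polynomial $\pi'$ is the product of $q_i$--strings in general position, with centres $a'_t$ and lengths $m'_t$, write $\pi>_i\pi'$ when $\pi$ has no factor $1-a'_tq_i^{-m'_t-1}u$. Precise definitions are in Sections 2 and 3.

\medskip
\noindent{\it The module $V(\bpi_1)\ot\cdots\ot V(\bpi_r)$ is generated by the tensor product of the highest weight vectors provided that
\begin{equation}\label{cond}
(T_w\bpi_j)_i>_i(\bpi_l)_i\qquad\text{whenever $j<l$ and $\ell(s_iw)=\ell(w)+1$.}
\end{equation}}

\noindent This is the main theorem, Theorem 3, of \cite{C1}. We prove it for all $\fg$ and all $r$, in the sharper form of \cite{C2}, where \eqref{cond} is required only along one reduced expression of the longest element.

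Here are the two identities. For a polynomial $f=\sum_kf_ku^k$, put $x_i^-(f)=\sum_kf_kx^-_{i,-k}$. Suppose that the $i$th Cartan current acts on the highest weight vector $v'$ of an irreducible module by the rational function $N/D$. Then, for any vector $y$ of any module,
\begin{equation}\label{id1}
x_i^-(D)(y\ot v')=\bigl(x_i^-(N)y\bigr)\ot v'.
\end{equation}
Next, let $v\in V(\bpi)$ be the extremal vector attached to $w$, where $\ell(s_iw)=\ell(w)+1$, and let $z_1,\dots,z_m$ be the zeros of $(T_w\bpi)_i(q_iu)$. Then
\begin{equation}\label{id2}
x_i^-(f)^mv=f(z_1)\cdots f(z_m)\,(x_{i,0}^-)^mv.
\end{equation}
So $x_i^-(D)^m$ moves the first factor of $v\ot v'$ to the next extremal vector, leaves the second factor alone, and multiplies by $N(z_1)\cdots N(z_m)$. Condition \eqref{cond} says exactly that these scalars are nonzero.

The plan of descending through the extremal vectors is Chari's. The idea behind \eqref{id1} appears, for shifted Yangians, in the work of Hernandez and Zhang \cite{HZ}. What we add is \eqref{id2}, and the observation that the two identities prove the theorem directly. Section 5 deduces the generalization of Kashiwara's theorem \cite{K} given in \cite{C1} and compares the known proofs.

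The introduction of \cite{C1} also says that a tensor product is cyclic if all its ordered pairs of factors are. What is proved there, and here, concerns pairs satisfying \eqref{cond}. The statement for arbitrary cyclic pairs is a later theorem of Hernandez \cite{H}, which we neither use nor reprove.

\section{Preliminaries}
This section fixes notation and states the standard results that we use.

Let $I=\{1,\dots,n\}$, let $(a_{ij})$ be the Cartan matrix of $\fg$, and let $d_i$ be the coprime positive integers for which $(d_ia_{ij})$ is symmetric. Put $q_i=q^{d_i}$ and $[m]_i=(q_i^m-q_i^{-m})/(q_i-q_i^{-1})$. The simple roots, fundamental weights and Weyl group are denoted by $\alpha_i$, $\omega_i$ and $W$.

The Hopf algebra $\bu_q$ has Chevalley generators $E_i,F_i,K_i^{\pm1}$ $(i\in I\cup\{0\})$, with
\[
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad \Delta F_i=F_i\ot K_i^{-1}+1\ot F_i,\qquad \Delta K_i=K_i\ot K_i.
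\]
It is also generated \cite{Dr}, \cite{B} by elements $x^\pm_{i,l}$, $h_{i,k}$, $K_i^{\pm1}$ $(i\in I$, $l\in\bz$, $0\ne k\in\bz)$, where $x^+_{i,0}=E_i$ and $x^-_{i,0}=F_i$. The $h_{i,k}$ and $K_i$ commute with one another, $x^\pm_{i,l}$ has weight $\pm\alpha_i$, and
\begin{align}
[h_{j,k},x^-_{i,l}]&=-\frac{[ka_{ji}]_j}{k}\,x^-_{i,k+l},\label{hx}\\
[x^+_{j,k},x^-_{i,l}]&=\delta_{ij}\,\frac{\psi^+_{i,k+l}-\psi^-_{i,k+l}}{q_i-q_i^{-1}},\label{xx}
\end{align}
where
\[
\psi_i^\pm(u)=\sum_{k\in\bz}\psi^\pm_{i,k}u^k=K_i^{\pm1}\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{k>0}h_{i,\pm k}u^{\pm k}\Bigr).
\]
We have $\bu_q=\bu^-\bu^0\bu^+$, where $\bu^\pm$ is generated by the $x^\pm_{i,l}$ and $\bu^0$ by the $h_{i,k}$ and $K_i^{\pm1}$. For fixed $i$, the elements $x^\pm_{i,l}$, $h_{i,k}$, $K_i^{\pm1}$ generate a copy $\bu_i$ of the quantum loop algebra of $sl_2$ with parameter $q_i$. Let $X^\pm$ be the span of all the $x^\pm_{i,l}$.

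The following estimates for the coproduct go back to Chari--Pressley \cite{CP1}, \cite{CP3} and Damiani \cite{Da}. They are recalled in the present conventions, in a finer form, in \cite[\S2]{C2}.

\begin{prop}\label{cop}
Modulo $\bu_qX^-\ot\bu_qX^+$, we have
\begin{align}
\Delta(x^-_{i,-k})&\equiv1\ot x^-_{i,-k}+\sum_{l=0}^{k}x^-_{i,l-k}\ot\psi^-_{i,-l}&&(k\ge0),\label{cop1}\\
\Delta(x^-_{i,k})&\equiv1\ot x^-_{i,k}+\sum_{l=0}^{k-1}x^-_{i,k-l}\ot\psi^+_{i,l}&&(k>0),\label{cop2}\\
\Delta(h_{i,k})&\equiv h_{i,k}\ot1+1\ot h_{i,k}&&(k\neq0).\label{cop3}
\end{align}
\end{prop}

All modules are finite--dimensional and of type 1, so their weight multiplicities are $W$--invariant. Let $\cR$ be the multiplicative group of rational functions
\[
\pi(u)=\prod_s(1-a_su)^{n_s}\qquad(a_s\in\bc(q)^\times,\ n_s\in\bz),
\]
and put $p_k(\pi)=\sum_sn_sa_s^k$ for $k\in\bz$. Thus $p_0(\pi)=\deg\pi$. We say that a nonzero vector $v$ has {\it loop weight} $\bpi=(\pi_1,\dots,\pi_n)\in\cR^n$ if
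\[
K_iv=q_i^{\deg\pi_i}v,\qquad h_{i,k}v=\frac{[k]_i}{k}\,p_k(\pi_i)\,v\qquad(i\in I,\ k\ne0).
\]
Equivalently, $\psi_i^+(u)$ and $\psi_i^-(u)$ act on $v$ by the expansions at $0$ and $\infty$ of
\begin{equation}\label{psi}
q_i^{\deg\pi_i}\,\pi_i(q_i^{-1}u)/\pi_i(q_iu).
\end{equation}
If in addition $X^+v=0$, then $\bu_qv=\bu^-v$ is called a {\it highest weight module} of highest weight $\bpi$. It has a unique irreducible quotient, which depends only on $\bpi$. We use the classification theorem \cite{CP1}, \cite{CP2} in the following form.

\begin{thm}\label{class}
An element $\bpi\in\cR^n$ is the highest weight of a finite--dimensional highest weight module if and only if every $\pi_i$ is a polynomial.
\end{thm}

\noindent The irreducible module is then denoted by $V(\bpi)$, and its highest weight vector by $v_\bpi$.

Fix $i\in I$. The $q_i$--{\it string} of length $m$ and centre $a$ is $\prod_{p=1}^m(1-aq_i^{2p-m-1}u)$. A polynomial $\pi\in\cR$ factors uniquely into $q_i$--strings, of lengths $m_s$ and centres $a_s$ say, which are in general position \cite{CP1}. This means that $a_s/a_t\ne q_i^{\pm(m_s+m_t-2p)}$ for $s\ne t$ and $0\le p<\min(m_s,m_t)$. Let $\pi'$ be a second polynomial, with data $(m'_t,a'_t)$. Following \cite{C1}, write $\pi>_i\pi'$ if
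\[
a_s/a'_t\ne q_i^{m_s-m'_t-2p}\qquad\text{for all $s,t$ and $1\le p\le m_s$.}
\]
In other words, $\pi$ has no factor $1-a'_tq_i^{-m'_t-1}u$. Put
\[
N_{i,\pi'}(u)=\prod_t(q_i^{m'_t}-a'_tu),\qquad D_{i,\pi'}(u)=\prod_t(1-a'_tq_i^{m'_t}u).
\]
The quotient \eqref{psi} telescopes on each string, so
\begin{equation}\label{ND}
q_i^{\deg\pi'}\,\pi'(q_i^{-1}u)/\pi'(q_iu)=N_{i,\pi'}(u)/D_{i,\pi'}(u).
\end{equation}
A factor $1-au$ of $\pi$ gives the zero $(q_ia)^{-1}$ of $\pi(q_iu)$. Hence
\begin{equation}\label{order}
\pi>_i\pi'\iff N_{i,\pi'}(z)\ne0\ \text{ for every zero $z$ of $\pi(q_iu)$.}
\end{equation}

We end the section with the one computation that is needed for $sl_2$.

\begin{lem}\label{sl2}
Let $\fg=sl_2$, and let $L=\bu_qv$ be a highest weight module whose highest weight $\pi$ has degree $m$. Then $(x_0^-)^mv$ is nonzero and has loop weight $\pi(q^2u)^{-1}$.
\end{lem}

\begin{proof}
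By the representation theory of $U_q(sl_2)$, the vector $(x_0^-)^mv$ spans the one--dimensional weight space $L_{-m}$, and its image in $V(\pi)$ is nonzero. It is therefore an eigenvector of the $h_k$, with eigenvalues depending only on $\pi$. So it is enough to treat one module $L$ for each $\pi$.

The module $V(1-au)$ has a basis $e_+,e_-$ with $x_l^\mp e_\pm=(qa)^le_\mp$. By \eqref{xx}, the loop weights of $e_+$ and $e_-$ are $1-au$ and $(1-q^2au)^{-1}$. Write $\pi=\prod_s(1-a_su)$, and let $L$ be the submodule of $\bigotimes_sV(1-a_su)$ generated by $e_+^{\ot m}$, the factors being taken in any order. Then $L_{-m}$ is spanned by $e_-^{\ot m}$. By \eqref{cop3}, the vectors $e_+^{\ot m}$ and $e_-^{\ot m}$ have loop weights $\pi(u)$ and $\pi(q^2u)^{-1}$.
\end{proof}

\section{Braid group action}
For $i\in I$, Chari's operator $T_i$ on $\cR^n$ is given by
\begin{equation}\label{T}
(T_i\bpi)_i=\pi_i(q_i^2u)^{-1},\qquad
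(T_i\bpi)_j=\pi_j(u)\prod_{s=1}^{|a_{ji}|}\pi_i\bigl(q_iq_j^{|a_{ji}|+1-2s}u\bigr)\quad(j\ne i).
\end{equation}
In terms of power sums,
\begin{equation}\label{Tp}
p_k\bigl((T_i\bpi)_j\bigr)=p_k(\pi_j)-q_i^k\,\frac{[ka_{ji}]_j}{[k]_j}\,p_k(\pi_i)\qquad(j\in I,\ k\ne0),
\end{equation}
and $\deg(T_i\bpi)_j=\deg\pi_j-a_{ji}\deg\pi_i$. For a reduced expression $w=s_{j_1}\cdots s_{j_p}$, put $T_w=T_{j_1}\cdots T_{j_p}$. We shall not need the braid relations: the proposition below shows that $T_w\bpi$ is independent of the reduced expression when $\bpi$ is a tuple of polynomials.

\begin{rem}
Two points of notation in \cite{C1} need care when $\fg$ is not simply--laced. The relation $>$ is defined there for $sl_2$ and applied to $\bu_i$, so $q$ becomes $q_i$. Also, the list of cases in \cite[Proposition 3.1]{C1} prints the shift for $a_{ji}=-1$ as $q$. The general formula in that proposition, which corresponds to \eqref{Tp} and is the one derived in \cite[\S4]{C1}, gives $q_i$.
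\end{rem}

Let $V=V(\bpi)$ and $\lambda=\sum_i(\deg\pi_i)\omega_i$. Each weight space $V_{w\lambda}$ is one--dimensional. Recall that $x_i^-(f)=\sum_kf_kx^-_{i,-k}$ for $f=\sum_kf_ku^k\in\bc(q)[u]$.

\begin{prop}\label{extr}
Let $w\in W$ and $0\ne v\in V_{w\lambda}$.
\begin{enumerate}
\item[(i)] The vector $v$ has loop weight $T_w\bpi$.
\item[(ii)] Suppose that $\ell(s_iw)=\ell(w)+1$. Then $(T_w\bpi)_i$ is a polynomial, of degree $m$ say, and $(x_{i,0}^-)^mv$ spans $V_{s_iw\lambda}$. If $z_1,\dots,z_m$ are the zeros of $(T_w\bpi)_i(q_iu)$, with multiplicity, then
\[
x_i^-(f)^mv=f(z_1)\cdots f(z_m)\,(x_{i,0}^-)^mv\qquad\text{for all }f\in\bc(q)[u].
\]
\end{enumerate}
\end{prop}

\begin{proof}
Part (i) holds for $w=1$. Assume that $v$ has loop weight $\brho=T_w\bpi$ and that $\ell(s_iw)=\ell(w)+1$. We prove (ii), and we show that $V_{s_iw\lambda}$ has loop weight $T_i\brho$. The proposition then follows by induction on $\ell(w)$.

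Since $w^{-1}\alpha_i$ is a positive root, $w\lambda+\alpha_i$ is not a weight of $V$. So $\bu_iv$ is a highest weight $\bu_i$--module, and $\rho_i$ is a polynomial by Theorem \ref{class}. By Lemma \ref{sl2}, the vector $(x^-_{i,0})^mv$ spans the line $V_{s_iw\lambda}$, and $h_{i,k}$ acts on this line by $-q_i^{2k}[k]_i\,p_k(\rho_i)/k$.

Define a linear map
\[
\phi:\bc(q)[u_1^{\pm1},\dots,u_m^{\pm1}]\to V_{s_iw\lambda},\qquad
u_1^{l_1}\cdots u_m^{l_m}\mapsto x^-_{i,-l_1}\cdots x^-_{i,-l_m}v,
\]
and put $P_k=u_1^{-k}+\dots+u_m^{-k}$. Moving $h_{j,k}$ to the right by \eqref{hx} gives, for every Laurent polynomial $F$,
\begin{equation}\label{key}
\frac{k}{[k]_j}\,h_{j,k}\,\phi(F)=p_k(\rho_j)\,\phi(F)-\frac{[ka_{ji}]_j}{[k]_j}\,\phi(P_kF).
\end{equation}
For $j=i$, the left side is $-q_i^{2k}p_k(\rho_i)\phi(F)$ and $[2k]_i/[k]_i=q_i^k+q_i^{-k}$. Hence
\begin{equation}\label{power}
\phi(P_kF)=q_i^kp_k(\rho_i)\,\phi(F)=P_k(z_1,\dots,z_m)\,\phi(F).
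\end{equation}
Substituting this in \eqref{key} for general $j$ and comparing with \eqref{Tp}, we see that $V_{s_iw\lambda}$ has loop weight $T_i\brho$.

The power sums $P_{-1},P_{-2},\dots$ generate the algebra of symmetric polynomials. So \eqref{power} implies that $\phi(G)=G(z_1,\dots,z_m)\phi(1)$ for every symmetric polynomial $G$. Taking $G=f(u_1)\cdots f(u_m)$ gives the formula in (ii).
\end{proof}

\section{The main theorem}
We first prove \eqref{id1}, in a form that can be iterated.

\begin{lem}\label{clear}
Let $v'$ be the highest weight vector of $V(\bpi')$, let $i\in I$, and put $N=N_{i,\pi'_i}$ and $D=D_{i,\pi'_i}$. For every vector $y$ of a $\bu_q$--module and every $f\in\bc(q)[u]$,
\[
x_i^-(fD)(y\ot v')=\bigl(x_i^-(fN)y\bigr)\ot v'.
\]
\end{lem}

\begin{proof}
By \eqref{psi} and \eqref{ND},
\begin{equation}\label{DN}
D(u)\psi_i^+(u)v'=N(u)v'=D(u)\psi_i^-(u)v'.
\end{equation}
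By \eqref{xx}, the vector $x^+_{j,k}\,x_i^-(fD)v'$ is $\delta_{ij}(q_i-q_i^{-1})^{-1}$ times the coefficient of $u^k$ in $f(u)D(u)(\psi_i^+(u)-\psi_i^-(u))v'$, so it is zero. Thus $x_i^-(fD)v'$ is killed by $X^+$. Its weight is lower than that of $v'$, so it generates a proper submodule of the irreducible module $V(\bpi')$. Hence $x_i^-(fD)v'=0$.

Put $Z(u)=\sum_{k\ge0}x^-_{i,-k}u^{-k}$. For a polynomial $g$, the constant term of $g(u)Z(u)$ is $x_i^-(g)$. Since $X^+v'=0$, formula \eqref{cop1} gives
\[
Z(u)(y\ot v')=y\ot Z(u)v'+Z(u)y\ot\psi_i^-(u)v'.
\]
Multiply by $f(u)D(u)$ and take the constant term. The first summand gives $y\ot x_i^-(fD)v'=0$. By \eqref{DN}, the second gives $(x_i^-(fN)y)\ot v'$.
\end{proof}

Fix a reduced expression $w_0=s_{i_L}\cdots s_{i_1}$ of the longest element of $W$. Put $\sigma_t=s_{i_t}\cdots s_{i_1}$, so that $\sigma_0=1$ and $\sigma_L=w_0$. Since $\ell(s_{i_t}\sigma_{t-1})=\ell(\sigma_{t-1})+1$, the hypothesis of the next theorem is part of \eqref{cond}.

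\begin{thm}\label{main}
Let $\bpi_1,\dots,\bpi_r\in\cR^n$ be tuples of polynomials such that
\[
(T_{\sigma_{t-1}}\bpi_j)_{i_t}>_{i_t}(\bpi_l)_{i_t}\qquad(1\le j<l\le r,\ \ 1\le t\le L).
\]
Then $V(\bpi_1)\ot\cdots\ot V(\bpi_r)$ is a highest weight module, generated by $v_{\bpi_1}\ot\cdots\ot v_{\bpi_r}$.
\end{thm}

\begin{proof}
The vector $v_{\bpi_1}\ot\cdots\ot v_{\bpi_r}$ is killed by $X^+$ for weight reasons, and has loop weight $\bpi_1\cdots\bpi_r$ by \eqref{cop3}. We show that it generates by induction on $r$, the case $r=1$ being trivial. Put
\[
V=V(\bpi_1),\qquad V'=V(\bpi_2)\ot\cdots\ot V(\bpi_r),\qquad v'=v_{\bpi_2}\ot\cdots\ot v_{\bpi_r}.
\]
By induction, $V'=\bu^-v'$. Let $M=\bu_q(v_{\bpi_1}\ot v')$, and let $\lambda$ be the weight of $v_{\bpi_1}$.

We claim that $V_{\sigma_t\lambda}\ot v'\subset M$ for all $t$. This is clear for $t=0$. Let $0\ne v\in V_{\sigma_{t-1}\lambda}$ and assume that $v\ot v'\in M$. Put $i=i_t$ and
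\[
N=\prod_{l=2}^rN_{i,(\bpi_l)_i},\qquad D=\prod_{l=2}^rD_{i,(\bpi_l)_i}.
\]
Applying Lemma \ref{clear} to $v_{\bpi_r},\dots,v_{\bpi_2}$ in turn, we get $x_i^-(D)(y\ot v')=(x_i^-(N)y)\ot v'$ for all $y\in V$. Let $z_1,\dots,z_m$ be the zeros of $(T_{\sigma_{t-1}}\bpi_1)_i(q_iu)$. By Proposition \ref{extr},
\[
x_i^-(D)^m(v\ot v')=\bigl(x_i^-(N)^mv\bigr)\ot v'=N(z_1)\cdots N(z_m)\,\bigl((x^-_{i,0})^mv\bigr)\ot v'.
\]
The scalar is nonzero by the hypothesis and \eqref{order}, and $(x^-_{i,0})^mv$ spans $V_{\sigma_t\lambda}$. This proves the claim.

In particular $v_-\ot v'\in M$, where $v_-$ spans $V_{w_0\lambda}$. Since $X^-v_-=0$, formulas \eqref{cop1} and \eqref{cop2} give $x^-_{i,k}(v_-\ot y')=v_-\ot x^-_{i,k}y'$ for all $i$, $k$ and $y'\in V'$. Hence $v_-\ot V'\subset M$, and the subspace
\[
S=\{y\in V:\ y\ot V'\subset M\}
\]
is nonzero. It is stable under the $K_i^{\pm1}$, which are group--like. It is then stable under all $E_i$ and $F_i$ $(i\in I\cup\{0\})$, because
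\[
E_iy\ot y'=E_i(y\ot y')-K_iy\ot E_iy',\qquad F_iy\ot K_i^{-1}y'=F_i(y\ot y')-y\ot F_iy'.
\]
As $V$ is irreducible, $S=V$. Thus $M=V\ot V'$.
\end{proof}

\section{Relationship with Kashiwara's theorem and with earlier proofs}
Let $\bpi^k_{m,a}$ be the tuple whose $k$th entry is the $q_k$--string of length $m$ and centre $a$, the other entries being $1$. The following is Theorem 4 of \cite{C1}, and we deduce it in the same way.

\begin{thm}
Let $k_j\in I$, $m_j\ge1$ and $a_j\in\bc(q)^\times$ for $1\le j\le r$. Assume that
\[
a_j/a_l\ne q^{d_{k_j}(m_j-1)-d_{k_l}(m_l+1)-p}\qquad(j<l,\ p\ge0).
\]
Then $V(\bpi^{k_1}_{m_1,a_1})\ot\cdots\ot V(\bpi^{k_r}_{m_r,a_r})$ is a highest weight module.
\end{thm}

\begin{proof}
Every substitution in \eqref{T} has the form $u\mapsto q^pu$ with $p\ge0$. So every linear factor of a polynomial $(T_w\bpi^{k_j}_{m_j,a_j})_i$ has the form $1-a_jq^{d_{k_j}(1-m_j)+p}u$ with $p\ge0$. The only factor that the $l$th module forbids is $1-a_lq^{-d_{k_l}(m_l+1)}u$, and the assumption excludes it. Now apply Theorem \ref{main}.
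\end{proof}

\begin{rem}
The cyclicity of ordered tensor products of fundamental modules, where all $m_j=1$, was conjectured in \cite{AK}. It was proved in \cite{K} with crystal bases, and in \cite{VV} geometrically for simply--laced $\fg$.
\end{rem}

\begin{rem}
In \cite{C1} and \cite{C2}, each step of the descent is made by showing that a whole tensor product of $\bu_i$--modules is cyclic. This needs the realization of the $sl_2$ Weyl modules as tensor products \cite{CP4}, and a strengthened form of the $sl_2$ cyclicity theorem of \cite{CP1}. Polynomiality of $(T_w\bpi)_i$ is checked separately, by cases in rank two. The Yangian criteria of Tan \cite{T} and Gautam--Wendlandt \cite{GW} rely on the same argument. Our proof produces only the one vector that is needed at each step, by an explicit operator, and it treats $sl_2$ like any other type.

Three things above come from \cite{C1}: the descent, the last paragraph of the proof of Theorem \ref{main}, and Proposition \ref{extr}(i), whose proof is a rearrangement of the one given there. Letting the $h_{i,k}$ act as power sums is familiar from the theory of Weyl modules \cite{CP4}.

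The other close source is \cite{HZ}. There, modules over shifted Yangians are tensored with modules whose highest weights are polynomials or inverses of polynomials. This separates the roles of $N$ and $D$; see \cite[Theorem 4.8]{HZ}, and \cite[\S5]{KLLPW} for criteria derived from that work. Lemma \ref{clear} is an unshifted counterpart of their technique of multiplying a current by a polynomial and taking the principal part. To reach a braid group condition by that route, one also needs $R$--matrices or Baxter polynomials, and the factorization of the latter proved in \cite{FWW}. Here Proposition \ref{extr}(ii) takes the place of these.
\end{rem}

\end{document}
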